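\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A note on ballot sequences and distinct subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a set of $n$ positive integers with distinct subset sums has an element of size at least $\binom{n}{\lfloor n/2\rfloor}$. The proof is an explicit injection from ballot sequences to signed sums near zero.
\end{abstract}
\maketitle

Suppose that the $2^n$ subsets of a set of positive integers $a_1<\dots<a_n$ all have different sums. How small can $a_n$ be? Erd\H{o}s and Moser \cite{Erdos} showed that $a_n=\Omega(2^n/\sqrt n)$, while Erd\H{o}s' conjecture that $a_n=\Omega(2^n)$ was recently disproved (see \cite{AB}). After improvements to the constant by Elkies \cite{Elkies}, Aliev \cite{Aliev} and others, Dubroff, Fox and Xu \cite{DFX} proved the following theorem. Its asymptotic form goes back to unpublished work of Elkies and Gleason.

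\begin{theorem}\label{main}
If the integers $0<a_1<\dots<a_n$ have distinct subset sums, then
\[
a_n\ge\binom{n}{\lfloor n/2\rfloor}=\left(\sqrt{\frac2\pi}-o(1)\right)\frac{2^n}{\sqrt n}.
\]
\end{theorem}

In \cite{DFX}, the asymptotic bound is deduced from the Berry--Esseen theorem and the exact bound from Harper's isoperimetric inequality \cite{Harper}. Steinerberger's Fourier-analytic proof \cite{Stein} also uses Berry--Esseen, and the lower-order refinements of Costa and Della Fiore \cite{CDF} and of Hasratyan and Ruszink\'o \cite{HR} rest on Harper's results. Chakraborty \cite{Chak} has very recently increased the constant $\sqrt{2/\pi}$ slightly by a long analytic argument; we do not recover that improvement.

In this note we prove Theorem~\ref{main} with neither normal approximation nor isoperimetry. Apart from Stirling's formula, which gives the equality in the statement, we need only one classical count (see \cite[Chapter III]{Feller}), whose usual proof we include. Call $\epsilon\in\{-1,1\}^n$ a \emph{ballot sequence} if $\epsilon_j+\dots+\epsilon_n\le0$ for every $j$.

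\begin{lemma}\label{ballot}
There are $\binom{n}{\lfloor n/2\rfloor}$ ballot sequences of length $n$.
\end{lemma}

\begin{proof}
Read backwards, they are the $\pm1$ walks from $0$ that end at height at most $0$ and never visit $1$. By reflection after the first visit to $1$, the walks that end at height at most $0$ and do visit $1$ are as many as those ending at height at least $2$, and so as many as those ending at height at most $-2$. Subtracting leaves the number of walks ending at $0$ or $-1$, which is $\binom{n}{\lfloor n/2\rfloor}$.
\end{proof}

The idea is to walk with steps of lengths $a_1,\dots,a_n$, reading $+1$ as ``step away from zero'' and $-1$ as ``step towards zero''. For a ballot sequence, every step away is answered by a later, hence longer, step back. The walk therefore ends within $a_n$ of zero, where there is room for only $a_n$ endpoints.

\begin{proof}[Proof of Theorem~\ref{main}]
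Given a ballot sequence $\epsilon$, put $x_0=1/2$ and
\begin{equation}\label{walk}
x_i=\begin{cases}x_{i-1}+\epsilon_ia_i&\text{if }x_{i-1}\ge0,\\ x_{i-1}-\epsilon_ia_i&\text{if }x_{i-1}<0.\end{cases}
\end{equation}
Let $j$ be the last index with $|x_j|\le a_n$. No later step crosses zero, since such a step would land in $[-a_n,a_n]$. Hence
\begin{equation}\label{last}
|x_n|=|x_j|+\sum_{i>j}\epsilon_ia_i.
\end{equation}
By the ballot condition, the $r$th last $+1$ of $\epsilon$ precedes the $r$th last $-1$. As the $a_i$ increase, this pairs each positive term of the sum with its own negative term of larger size. So the sum is at most $0$, and $|x_n|\le a_n$. In fact $|x_n|<a_n$, since $x_n$ is not an integer.

If two ballot sequences first differ at $i$, their walks take the $i$th step in opposite directions. Thus different sequences have different sets $I$ of rightward steps. Since
\[
x_n=x_0-\sum_{i=1}^na_i+2\sum_{i\in I}a_i
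\]
and the subset sums are distinct integers, their endpoints are at least $2$ apart. The interval $(-a_n,a_n)$ holds at most $a_n$ such points, and Lemma~\ref{ballot} finishes the proof.
\end{proof}

The closest earlier result we know is a sharp tail bound of Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis \cite{DJS}, which they prove both by a short induction on the ordered coefficients and from Katona's intersection theorem. It implies that at least $\binom{n}{\lfloor n/2\rfloor}$ of the sums $\pm a_1\pm\dots\pm a_n$ lie in $[-a_n,a_n]$. This would give Theorem~\ref{main} up to an additive $1$, although they do not consider distinct subset sums. Our contribution is the injection, and its ingredients are familiar. Recording steps as towards or away from zero is the discrete L\'evy transformation, pairing signs is in the spirit of the bracketing of Greene and Kleitman \cite{GK}, and the final packing step is as in \cite{DFX}.

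The same walks also give the refinement of Costa and Della Fiore \cite{CDF}, which they derived from the formula for the bandwidth of the hypercube.

\begin{theorem}[Costa--Della Fiore]\label{band}
Under the hypothesis of Theorem~\ref{main},
\[
a_n\ge\sum_{m=0}^{n-1}\binom{m}{\lfloor m/2\rfloor}.
\]
\end{theorem}

\begin{proof}
Define a walk $y_0,\dots,y_n$ backwards by $y_n=a_n$ and $y_{i-1}=y_i-(-1)^{n-i}a_i$. The backward steps alternate in sign and decrease in length, so every $y_i$ lies in $[0,a_n]$. For $1\le i\le n$, follow this walk from $y_0$ to $y_{i-1}$, take the $i$th step in the opposite direction to reach $x_i=y_{i-1}-(-1)^{n-i}a_i$, and continue by \eqref{walk} with any ballot sequence $(\epsilon_{i+1},\dots,\epsilon_n)$.

We claim that one of $x_i,\dots,x_n$ lies in $[-a_n,a_n]$. If $n-i$ is even, then $x_i$ does. If $n-i$ is odd, then $|x_i|\le a_n+a_i$, and the pairing above leaves some $-1$ unpaired. Were the claim false, no step after the $i$th would cross zero, and we would get the contradiction
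\[
|x_n|=|x_i|+\sum_{k>i}\epsilon_ka_k\le a_n+a_i-a_{i+1}<a_n.
\]

Applying \eqref{last} at the last visit to $[-a_n,a_n]$ now gives $|x_n|\le a_n$. Counting $y$ itself, we have found $1+\sum_{m=0}^{n-1}\binom{m}{\lfloor m/2\rfloor}$ different walks that start at $y_0$ and end in $[-a_n,a_n]$. As before, their endpoints are at least $2$ apart, so there are at most $a_n+1$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050.

\bibitem{Aliev} I. Aliev, Siegel's lemma and sum-distinct sets, \emph{Discrete Comput. Geom.} \textbf{39} (2008), 59--66.

\bibitem{Chak} S. Chakraborty, Breaking the Gaussian barrier for subset sums, arXiv:2612.41269.

\bibitem{CDF} S. Costa and S. Della Fiore, A bandwidth refinement of the Erd\H{o}s distinct subset sums bound, arXiv:2609.27941.

\bibitem{DFX} Q. Dubroff, J. Fox and M. W. Xu, A note on the Erd\H{o}s distinct subset sums problem, \emph{SIAM J. Discrete Math.} \textbf{35} (2021), 322--324.

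\bibitem{DJS} D. Dzindzalieta, T. Ju\v{s}kevi\v{c}ius and M. \v{S}ileikis, Optimal probability inequalities for random walks related to problems in extremal combinatorics, \emph{SIAM J. Discrete Math.} \textbf{26} (2012), 828--837.

\bibitem{Elkies} N. D. Elkies, An improved lower bound on the greatest element of a sum-distinct set of fixed order, \emph{J. Combin. Theory Ser. A} \textbf{41} (1986), 89--94.

\bibitem{Erdos} P. Erd\H{o}s, Problems and results in additive number theory, \emph{Colloque sur la Th\'eorie des Nombres (Bruxelles, 1955)}, 1956, 127--137.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., Wiley, 1968.

\bibitem{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, \emph{J. Combin. Theory Ser. A} \textbf{20} (1976), 80--88.

\bibitem{Harper} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} \textbf{1} (1966), 385--393.

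\bibitem{HR} A. Hasratyan and M. Ruszink\'o, New approaches to the Erd\H{o}s distinct subset sums problem, arXiv:2610.32580.

\bibitem{Stein} S. Steinerberger, Some remarks on the Erd\H{o}s distinct subset sums problem, arXiv:2208.12182.

\end{thebibliography}
\end{document}
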